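\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Explicit Sparsifiers of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph has a spectral sparsifier with linearly many edges, but on the hypercube $Q_n$ the general constructions take time exponential in $n$. We show that the hypercube, like the complete graph, has strongly explicit sparsifiers of bounded degree. We give a formula which partitions the edges of $Q_n$ into subgraphs of maximum degree $\eps^{-O(1)}$, each of which approximates $Q_n$ within a factor $1\pm\eps$ after scaling. The subgraph containing a given edge is computed deterministically in time polynomial in $n$ and $1/\eps$.

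A second construction, which takes polynomial time for each fixed $\eps$, lowers the degree to $O(\eps^{-3})$. We also obtain explicit $O(1/n)$-spectrally thin spanning trees of $Q_n$, and explicit bounded degree sparsifiers of all Cartesian products of bounded degree graphs.
\end{abstract}

\section{Introduction}

The hypercube $Q_n$ is the graph on $\{0,1\}^n$ in which each $x$ is joined to $x+e_1,\dots,x+e_n$, addition being modulo $2$. We write $L_H$ for the Laplacian of a graph $H$, and $X\preceq Y$ if $Y-X$ is positive semidefinite. Following Spielman--Teng~\cite{ST}, a weighted subgraph $H$ of a graph $\Gamma$ is an \emph{$\eps$-sparsifier} if
\[(1-\eps)L_\Gamma\preceq L_H\preceq(1+\eps)L_\Gamma.\]
Such a subgraph preserves all cuts, Laplacian eigenvalues and effective resistances up to a factor $1\pm O(\eps)$. Throughout, $0<\eps\le 1/2$.

Batson--Spielman--Srivastava~\cite{BSS} proved that every graph has an $\eps$-sparsifier of average degree $O(\eps^{-2})$. The solution of the Kadison--Singer problem by Marcus--Spielman--Srivastava~\cite{MSS} shows that the edges of $Q_n$ can even be partitioned into such sparsifiers with all weights equal. This was recently made algorithmic by Ezeunala--Jiang~\cite{EJ}; see also~\cite{JSS,Kat}. These algorithms work with the whole graph, so on $Q_n$ they take time exponential in $n$ and return an exponentially long list of edges.

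For the complete graph one can do much better. Its sparsifiers are expanders, and since the work of Margulis~\cite{Mar} bounded degree expanders have been known which are \emph{strongly explicit}: the neighbors of a vertex can be listed deterministically in time polylogarithmic in the number of vertices. For Cayley graphs, Khanna--Putterman--Sudan~\cite{KPS} proposed to obtain short descriptions by keeping a subset of the generators; see~\cite{BKMT,HLMPZ} for later work. This does nothing for the hypercube, where deleting one generator disconnects the graph. Independent sampling fails too, since keeping each edge with a fixed probability below $1/2$ typically leaves isolated vertices. These results leave the following question open.

\begin{question}\label{q:main}
Does $Q_n$ have a strongly explicit $\eps$-sparsifier whose degree is bounded in terms of $\eps$ alone?
\end{question}

We answer Question~\ref{q:main} in the stronger, Kadison--Singer form. An \emph{$\eps$-splitting} of $Q_n$ is a partition of its edges into spanning subgraphs $H_1,\dots,H_p$ such that
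\[(1-\eps)L_{Q_n}\preceq pL_{H_c}\preceq(1+\eps)L_{Q_n}\qquad\text{for all }c.\]
Comparing diagonal entries shows that all degrees in all parts lie in the range $(1\pm\eps)n/p$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and $\eps$, the hypercube $Q_n$ has an $\eps$-splitting into graphs of maximum degree at most $\eps^{-C}$. The part containing a given edge can be computed deterministically in time polynomial in $n$ and $1/\eps$.
\end{theorem}

This splitting is defined by a formula, and neither the construction nor its analysis uses a general sparsification theorem. The constant $C$ is large. Our second result brings the degree within a factor $O(1/\eps)$ of the best possible for large $n$ (see Proposition~\ref{prop:lower}).

\begin{theorem}\label{thm:cubic}
For all $n$ and $\eps$, the hypercube $Q_n$ has an $\eps$-splitting into graphs of maximum degree $O(\eps^{-3})$. For each fixed $\eps$, the part containing a given edge can be computed deterministically in time polynomial in $n$.
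\end{theorem}

A spanning tree $T$ of $\Gamma$ is \emph{$\alpha$-spectrally thin} if $L_T\preceq\alpha L_\Gamma$. Harvey--Olver~\cite{HO} deduced from~\cite{MSS} an existence theorem which gives $O(1/n)$-spectrally thin trees in $Q_n$. We can now write down such trees.

\begin{corollary}\label{cor:trees}
The hypercube $Q_n$ has $\Omega(n)$ edge-disjoint, strongly explicit spanning trees, each of which is $O(1/n)$-spectrally thin.
\end{corollary}

The hypercube also suffices to handle grids, tori and Hamming graphs.

\begin{corollary}\label{cor:products}
Let $\Gamma_1,\dots,\Gamma_n$ be graphs of maximum degree at most $\Delta$. Their Cartesian product has an $\eps$-sparsifier in which every vertex has $O(\Delta\eps^{-3})$ neighbors. For each fixed $\eps$, the edges at a vertex and their weights can be computed deterministically in time polynomial in the total size of the factors.
\end{corollary}

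Our constructions use the coset of a linear code on one set of coordinates to decide which directions are kept in another. This device appears in the hypercube spanners of Arizumi--Hamburger--Kostochka~\cite{AHK} and Nenadov--Sawhney--Sudakov--Wagner~\cite{NSSW}, and the latter paper also lets several blocks of coordinates choose edges for one another. To preserve the Laplacian, we arrange the blocks in a regular tournament, which makes the errors coming from different blocks almost orthogonal.

Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:trees}, and Section~\ref{sec:cubic} those of Theorem~\ref{thm:cubic} and Corollary~\ref{cor:products}. We close in Section~\ref{sec:concl} with a lower bound and two questions.

\section{Bounded degree splitting of the hypercube}\label{sec:main}

Inner products and norms of functions on a finite set are taken with respect to the uniform probability measure, and $J$ is the operator which replaces a function by its mean. For a set $I$ of coordinates, $L_I$ is the Laplacian of the graph of all edges with direction in $I$. We put $L=L_{Q_n}$. The characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ form an orthonormal basis, and $L\chi_S=2|S|\chi_S$. We will use the Cotlar--Stein lemma (see~\cite[Chapter VII]{Stein}), which for symmetric matrices $E_1,\dots,E_t$ states that
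\begin{equation}\label{eq:CS}
\Big\|\sum_jE_j\Big\|\le\max_j\sum_k\|E_jE_k\|^{1/2}.
\end{equation}

We begin with the structure placed on a single block of coordinates. Let $q$ be a power of two, let $G$ be the additive group $\F_q^2$, and write its elements as $r=(r',r'')$. Let $\Lambda\subseteq\F_q$ have size $K\ge1$, let $d\ge1$, and put
\[B=\Lambda\times[d]\times\F_q.\]
Given maps $\varphi:B\to G$ and $\omega_1,\dots,\omega_d:G\to\F_q$, define
\[\tau_{b,a,z}(r)=r+\varphi\big(b,a,\omega_a(r)+z\big)\qquad(b\in\Lambda,\ a\in[d],\ z\in\F_q).\]
For $\lambda\le1/2$, we call these data a \emph{$\lambda$-gadget} if the following two conditions hold.
\begin{itemize}
\item[(i)] Every $\tau_{b,a,z}$ is a permutation of $G$.
\item[(ii)] For every choice of $(z_b)_{b\in\Lambda}$, the operator $(Pf)(r)=\E_{b,a}f(\tau_{b,a,z_b}(r))$ satisfies $\|P-J\|\le\lambda$.
\end{itemize}
Averaging $P$ over all $(z_b)$ gives the operator $f\mapsto\E_{i\in B}f(\,\cdot+\varphi(i))$. Hence
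\begin{equation}\label{eq:bias}
|\E_{i\in B}\,\psi(\varphi(i))|\le\lambda\qquad\text{for every nontrivial character $\psi$ of $G$.}
\end{equation}

Fix a gadget, and define the \emph{syndrome} of $y\in\{0,1\}^B$ to be $r(y)=\sum_iy_i\varphi(i)$. By~\eqref{eq:bias}, for nontrivial $\psi$ the character $\psi(r(y))$ is neither constant nor the parity character. Thus $r(y)$ is uniform on $G$ when $y$ is a uniform vertex of even weight, and also when $y$ is a uniform vertex of odd weight.

Let $M_{b,a,z}$ be the graph which joins every $y$ of even weight to $y+e_i$, where $i=(b,a,\omega_a(r(y))+z)$. The vertex $y+e_i$ has syndrome $\tau_{b,a,z}(r(y))$, so by (i) it determines $r(y)$, then $i$, and then $y$. Therefore $M_{b,a,z}$ is a perfect matching of $\{0,1\}^B$. For fixed $b$ and $a$, these $q$ matchings partition the edges with direction in $\{b\}\times\{a\}\times\F_q$.

For a \emph{seed} $h=(h',h'')\in G$, let
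\[F(h)=\bigcup_{b\in\Lambda,\ a\in[d]}M_{b,a,h'+bh''}.\]
This graph is $Kd$-regular. Let $A(h)$ be its adjacency matrix divided by $Kd$. Then $\bar A=\E_hA(h)$ is the normalized adjacency matrix of the cube $\{0,1\}^B$. Writing $\Phi(h)=\bar A-A(h)$, we have
\[qL_{F(h)}-L_B=|B|\,\Phi(h),\qquad \E_h\Phi(h)=0,\qquad\|\Phi(h)\|\le2.\]
An individual $F(h)$ need not approximate the cube, but the error is small in mean square.

\begin{lemma}\label{lem:var}
We have $\E_h\Phi(h)^2\preceq\frac{2}{K|B|}L_B\preceq\frac4K\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
Let $Y_b$ be the Laplacian of $\bigcup_aM_{b,a,h'+bh''}$ divided by $d$. Then $0\preceq Y_b\preceq2\,\mathrm{Id}$ and $\Phi(h)=K^{-1}\sum_b(Y_b-\E Y_b)$. For uniform $h$ the elements $h'+bh''$ are pairwise independent, so the cross terms in $\Phi(h)^2$ have mean zero. Hence
\[\E\,\Phi(h)^2\preceq\frac1{K^2}\sum_b\E Y_b^2\preceq\frac2{K^2}\sum_b\E Y_b=\frac{2}{K|B|}L_B.\]
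The second inequality in the statement holds because $\|L_B\|=2|B|$.
\end{proof}

The next lemma converts a bound in mean square into a bound in operator norm, after one step in $F(h)$. The proof passes to tensor squares in order to remove signs, a trick familiar from the study of unique games on expanders~\cite{AKKSTV}.

\begin{lemma}\label{lem:mix}
Let $V$ be a Euclidean space, and let $\Psi(r)$, $r\in G$, be symmetric operators on $V$ with $\|\Psi(r)\|\le1$ and $\E_r\Psi(r)^2\preceq\gamma\,\mathrm{Id}$. Let $\Psi$ act on functions $f:\{0,1\}^B\to V$ by $(\Psi f)(y)=\Psi(r(y))f(y)$. Then for every seed $h$,
\[\|\Psi\,\Phi(h)\|\le2(\lambda+\sqrt\gamma)^{1/2}.\]
\end{lemma}

\begin{proof}
Since $\bar A$ is an average of the matrices $A(h)$, it is enough to prove $\|\Psi A(h)\|^2\le\lambda+\sqrt\gamma$ for every $h$.

Let $N$ be the group of vectors of even weight and zero syndrome. Translations by $N$ commute with $\Psi$ and with $A(h)$. So both operators preserve each of the mutually orthogonal spaces
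\[\{f:\ f(y+\kappa)=\chi(\kappa)f(y)\text{ for all $y$ and all }\kappa\in N\},\]
where $\chi:N\to\{\pm1\}$ is a character. These spaces span all functions. It therefore suffices to bound $\ip g{\Psi A(h)f}$ when $f$ and $g$ lie in the same one and $\|f\|=\|g\|=1$.

Write $f=|f|\tilde f$ and $g=|g|\tilde g$, where $\tilde f$ and $\tilde g$ are unit vectors on the supports of $f$ and $g$ and vanish elsewhere. Put $v(y)=\Psi(r(y))\tilde g(y)$, and define positive semidefinite matrices
\[U(y)=|g(y)|\,v(y)v(y)^{\mathsf T},\qquad W(y)=|f(y)|\,\tilde f(y)\tilde f(y)^{\mathsf T}.\]
Their Frobenius norms are at most $|g(y)|$ and $|f(y)|$. They are invariant under translation by $N$, so they depend only on the syndrome and the parity of $y$. Let $y$ be uniform and let $\hat y$ be a random neighbor of $y$ in $F(h)$. As $\E|g(y)||f(\hat y)|\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tensor}
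\ip g{\Psi A(h)f}^2=\Big(\E\,|g(y)||f(\hat y)|\ip{v(y)}{\tilde f(\hat y)}\Big)^2\le\E\operatorname{tr}\big(U(y)W(\hat y)\big).
\end{equation}

Condition on the parity $s$ of $y$. Let $\bar U$, $\bar W$, $\alpha_s^2$ and $\beta_s^2$ be the conditional means of $U(y)$, $W(\hat y)$, $|g(y)|^2$ and $|f(\hat y)|^2$. The pair $(r(y),r(\hat y))$ is distributed as $(r,\tau(r))$ if $s$ is even and as $(\tau(r),r)$ if $s$ is odd, where $r$ is uniform and $\tau=\tau_{b,a,h'+bh''}$ for independent uniform $b$ and $a$. Applying (ii) to each matrix entry, we find that the conditional mean of $\operatorname{tr}(U(y)W(\hat y))$ is at most
\[\operatorname{tr}(\bar U\bar W)+\lambda\alpha_s\beta_s\le\|\bar U\|\operatorname{tr}\bar W+\lambda\alpha_s\beta_s.\]
Here $\operatorname{tr}\bar W\le\beta_s$. For a unit vector $w\in V$ we have $\ip{v(y)}w^2\le|\Psi(r(y))w|^2\le|\Psi(r(y))w|$, so
\[\ip w{\bar Uw}\le\alpha_s\big(\E_r|\Psi(r)w|^2\big)^{1/2}\le\alpha_s\sqrt\gamma.\]
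The conditional mean is thus at most $(\lambda+\sqrt\gamma)\alpha_s\beta_s$. Since $\E_s\alpha_s\beta_s\le1$, the lemma follows from~\eqref{eq:tensor}.
\end{proof}

We now put several blocks together, so that the seed of each block is supplied by the syndromes of other blocks. Both theorems will follow from this construction.

\medskip
\noindent\textbf{The construction.} Let $t\ge3$ be odd and suppose that $tKdq\le n<t(K+1)dq$. Divide the $n$ coordinates into copies $B_1,\dots,B_t$ of $B$ and possibly empty spare sets $B_1^*,\dots,B_t^*$ of size at most $dq$. Identify each $B_j^*$ with a subset of $[d]\times\F_q$. Let $r_k(x)$ be the syndrome of the restriction of $x$ to $B_k$. Write $k\to j$ if $j-k$ is congruent modulo $t$ to one of $1,\dots,(t-1)/2$. For $j\ne k$, exactly one of $k\to j$ and $j\to k$ holds. For $c\in\F_q$, put
\[h_j(x)=(c,0)+\sum_{k\to j}r_k(x),\]
and define $H_c$ by two rules.
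\begin{itemize}
\item An edge at $x$ with direction in $B_j$ belongs to $H_c$ if its restriction to $B_j$ is an edge of $F(h_j(x))$.
\item An edge at $x$ with direction $(a,u)\in B_j^*$ belongs to $H_c$ if $u$ is the first coordinate of $h_j(x)$.
\end{itemize}
Since $h_j$ does not depend on the coordinates in $B_j\cup B_j^*$, the two ends of an edge give the same answer. Each edge belongs to $H_c$ for exactly one $c$, and $H_c$ has maximum degree at most $t(K+1)d$.

\begin{proposition}\label{prop:split}
Given a $\lambda$-gadget, put $\eta=(\lambda+K^{-1/2})^{1/4}$ and $\delta=120(1/t+\eta)$. Then
\[(1-\delta)L\preceq qL_{H_c}\preceq(1+\delta)L\qquad\text{for all }c\in\F_q.\]
\end{proposition}

\begin{proof}
Fix $c$. Sorting edges by direction, write
\[E:=qL_{H_c}-L=\sum_{j=1}^t(E_j+E_j^*).\]
The seed $h_j$ is constant on each subcube with free coordinates $B_j$, and $E_j$ acts on this subcube as $|B|\Phi(h_j)$. Likewise $E_j^*$ acts on each subcube with free coordinates $B_j^*$ as $\Theta_j(h_j)$, where
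\[\Theta_j(h)=qL_{I_j(h)}-L_{B_j^*},\qquad I_j(h)=B_j^*\cap([d]\times\{h'\}).\]
The matrix $qL_{I_j(h)}$ lies between $0$ and $2dq\,\mathrm{Id}$ and has mean $L_{B_j^*}$. Hence $\E_h\Theta_j(h)=0$ and $\|\Theta_j(h)\|\le2dq$. Together with Lemma~\ref{lem:var}, the same facts give
\begin{equation}\label{eq:var}
\E_h\big(|B|\Phi(h)\big)^2\preceq2dq\,L_B,\qquad\E_h\Theta_j(h)^2\preceq2dq\,L_{B_j^*}.
\end{equation}

\smallskip
\noindent\textbf{Step 1: the norm of $E$.} Suppose that $k\to j$, and fix all coordinates outside $B_j\cup B_k$. Then $h_k$ is constant, because $j\not\to k$, while $h_j=r_k+h_0$ for some constant $h_0$. Apply Lemma~\ref{lem:mix} on the block $B_k$, where $V$ is the space of functions on $\{0,1\}^{B_j}$ and $\Psi(r)=\Phi(r+h_0)/2$. By Lemma~\ref{lem:var} we may take $\gamma=1/K$. The bound is the same for all values of the fixed coordinates, so
\[\|E_jE_k\|\le4|B|^2\eta^2.\]
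Taking transposes, this holds for all $j\ne k$. As $\|E_j\|\le2|B|$, inequality~\eqref{eq:CS} gives $\|\sum_jE_j\|\le2|B|(1+t\eta)$. The spare sets contribute at most $2tdq\le2n/K\le2n\eta$. Therefore
\begin{equation}\label{eq:norm}
\|E\|\le2n(1/t+2\eta).
\end{equation}

\smallskip
\noindent\textbf{Step 2: functions of low degree.} Let $\psi$ be a nontrivial character of $G$. Then $\psi(h_j(x))=\pm\chi_T(x)$ for a set $T\subseteq\bigcup_{k\to j}B_k$. By~\eqref{eq:bias}, $T$ contains at least a quarter of each of these blocks. Since $n<2t|B|$, we get
\[|T|\ge\frac{t-1}2\cdot\frac{|B|}4\ge\frac{t|B|}{12}>\frac n{24}.\]
Let $f_0$ be a linear combination of characters $\chi_S$ with $|S|\le n/48$. Let $I$ be $B_j$ or $B_j^*$, and let $X$ be any operator which acts on each subcube with free coordinates $I$ by a matrix $\Xi(h_j)$. We claim that
\begin{equation}\label{eq:avg}
\ip{f_0}{Xf_0}=\ip{f_0}{(\E_h\Xi(h))f_0}.
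\end{equation}
To see this, expand $\Xi(h)=\sum_\psi\psi(h)\Xi_\psi$. The term of a nontrivial $\psi$ sends $\chi_S$ to a combination of characters $\chi_{S'}$ with $S'\setminus I=(S\setminus I)\triangle T$. If $|S|\le n/48$ then $|S'|>n/48$, so this term contributes nothing, and~\eqref{eq:avg} follows.

Taking $X=E_j$ and $X=E_j^*$ in~\eqref{eq:avg} shows that $\ip{f_0}{Ef_0}=0$. Taking $X$ to be their squares and using~\eqref{eq:var}, we obtain
\begin{equation}\label{eq:low}
\|Ef_0\|^2\le2t\sum_j\big(\|E_jf_0\|^2+\|E_j^*f_0\|^2\big)\le4tdq\ip{f_0}{Lf_0}\le\frac{4n}K\ip{f_0}{Lf_0}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: arbitrary functions.} Write $f=f_0+f_1$, where $f_0$ is as in Step 2 and $f_1$ involves only characters with $|S|>n/48$. Then $\ip{f_0}{Lf_0}\le\ip f{Lf}$ and $\|f_1\|^2\le\frac{24}n\ip f{Lf}$. By~\eqref{eq:norm} and~\eqref{eq:low},
\[|\ip f{Ef}|\le2\|Ef_0\|\|f_1\|+\|E\|\|f_1\|^2\le\Big(\frac{20}{\sqrt K}+\frac{48}t+96\eta\Big)\ip f{Lf}.\]
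Since $K^{-1/2}\le\eta$, this is at most $\delta\ip f{Lf}$.
\end{proof}

It remains to find a gadget with $K$ and $d$ bounded. We use the theorem of Gabber--Galil~\cite{GG}, in the form given in~\cite[Theorem 8.2]{HLW}. For every $m$, the eight permutations of $\mathbb Z_m^2$ which send $(x,y)$ to
\[(x\pm2y,\,y),\quad(x\pm(2y+1),\,y),\quad(x,\,y\pm2x),\quad(x,\,y\pm(2x+1))\]
have an averaging operator within $5\sqrt2/8<0.9$ of $J$ in norm.

\begin{lemma}\label{lem:gadget}
Let $q$ be a power of $4$, let $K\le q$ and $d=8^\ell$, and suppose that $\lambda=0.9^\ell+1/K\le1/2$. Then there is a $\lambda$-gadget with these parameters, computable in time polynomial in $q$ and $d$.
\end{lemma}

\begin{proof}
Identify $\F_q$ with $\mathbb Z_{\sqrt q}^2$ by any bijection. Let $\pi_1,\dots,\pi_d$ be the permutations of $\F_q$ given by all words of length $\ell$ in the eight maps above. Their averaging operator is within $0.9^\ell$ of $J$. Choose any $\Lambda$ of size $K$ and set
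\[\varphi(b,a,u)=(u,bu),\qquad\omega_a(r)=r'+\pi_a(r').\]
Then $\tau_{b,a,z}$ preserves every line of slope $b$ in $\F_q^2$. Since the characteristic is two, it acts on the first coordinate by $r'\mapsto\pi_a(r')+z$. This proves (i). It also shows that for fixed $b$ and $z$, the operator $f\mapsto\E_af\circ\tau_{b,a,z}$ is within $0.9^\ell$ of the operator $J_b$ which averages along lines of slope $b$.

A character of $G$ is fixed by $J_b$ if it is trivial on $\{(u,bu):u\in\F_q\}$, and is annihilated otherwise. Any two of these subgroups generate $G$, so a nontrivial character is fixed by at most one $J_b$. Hence $\|\E_bJ_b-J\|\le1/K$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=\eps/300$. Let $t$ be the least odd integer with $t\ge1/\theta$, let $K_0=\lceil\theta^{-8}\rceil$, let $\ell$ be least with $0.9^\ell\le\theta^4$, and let $d=8^\ell$. All of $t,K_0,d$ are at most $\eps^{-O(1)}$. If $n<16tdK_0^2$, we use the splitting with a single part.

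Otherwise let $q$ be the largest power of $4$ with $tK_0dq\le n$, and put $K=\lfloor n/(tdq)\rfloor$. Then $K_0\le K<4K_0\le q$. Apply the construction to the gadget of Lemma~\ref{lem:gadget}. We have $\lambda+K^{-1/2}\le3\theta^4$, so $\delta\le120(1+3^{1/4})\theta<\eps$. By Proposition~\ref{prop:split} the graphs $H_c$ form an $\eps$-splitting, and their degrees are at most $4tK_0d$.

The part containing an edge is found as follows. Let $(h',h'')=\sum_{k\to j}r_k(x)$ for an end $x$ of the edge. If the direction is $(b,a,u)\in B_j$, choose $x$ to have even weight on $B_j$ and write $r_j(x)=(r',r'')$. Then the edge lies in $H_c$ for
\[c=u+r'+\pi_a(r')+h'+bh''.\]
If the direction is $(a,u)\in B_j^*$, then $c=u+h'$. Since $q\le n$, the field can be constructed and these formulas evaluated in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
We may assume that $n$ is large. Take the splitting above with $\eps=1/2$, so that $t$ is an absolute constant and $q=\Omega(n)$. Every $H_c$ is connected, and each of its spanning trees satisfies $L_T\preceq L_{H_c}\preceq\frac3{2q}L$. We only have to choose one such tree explicitly.

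Let $N$ be the group of vectors which have even weight and zero syndrome on every $B_j$. It has index $(2q^2)^t=n^{O(1)}$, and translations by $N$ preserve $H_c$. Breadth-first search in the quotient of $H_c$ by $N$ yields a tree $T_0\subseteq H_c$ with exactly one vertex in each coset of $N$. The translates $T_0+\kappa$, $\kappa\in N$, partition the vertices. Since $H_c$ is connected, the elements $\kappa$ for which an edge of $H_c$ joins $T_0$ to $T_0+\kappa$ span $N$. Choose a basis $\kappa_1,\dots,\kappa_s$ among them, with corresponding edges $\xi_1,\dots,\xi_s$.

For each nonzero $\kappa\in N$, let $i$ be the least index such that $\kappa_i$ occurs in the expansion of $\kappa$, and add the edge $\xi_i+\kappa$. It joins $T_0+\kappa$ to $T_0+\kappa+\kappa_i$, and $\kappa+\kappa_i$ has a shorter expansion than $\kappa$. These edges therefore connect the translates into a spanning tree. All choices take polynomial time, and the edges at any vertex are then found by linear algebra over $\F_2$.
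\end{proof}

\section{Splitting with degree $O(\eps^{-3})$}\label{sec:cubic}

To prove Theorem~\ref{thm:cubic} we use a different gadget, for which $H_c$ is a union of subcubes of dimension $O_\eps(\log n)$ with only $O(1/\eps)$ of them through each vertex. These subcubes have polynomially many vertices, so we can afford to split them by a general algorithm. We use the following result.

\begin{theorem}[Ezeunala--Jiang~\cite{EJ}]\label{thm:EJ}
Given rational Hermitian matrices $X_1,\dots,X_k$ of rank at most one, one can find in deterministic polynomial time signs $\sigma_i\in\{\pm1\}$ with $\|\sum_i\sigma_iX_i\|\le13\|\sum_iX_i^2\|^{1/2}$.
\end{theorem}

The usual repeated halving turns this into a splitting.

\begin{lemma}\label{lem:small}
Let $p$ be a power of two with $63\sqrt{p/m}\le\eps$. An $\eps$-splitting of $Q_m$ into $p$ parts can be found deterministically in time $2^{O(m)}$.
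\end{lemma}

\begin{proof}
Orient the edges of $Q_m$, and let $\nabla f$ be the vector of differences of $f$ along the edges. Let $\Pi$ be the orthogonal projection onto the image of $\nabla$. It is a rational matrix. Let $v_e$ be its column at the edge $e$, and put $X_e=v_ev_e^{\mathsf T}$. Then $\sum_eX_e=\Pi$, and by edge-transitivity
\[v_e^{\mathsf T}v_e=\frac{2^m-1}{m2^{m-1}}<\frac2m.\]
Suppose that a set $R$ of edges satisfies $\|2^s\sum_{e\in R}X_e-\Pi\|\le\rho\le1$. Then $\|\sum_{e\in R}X_e^2\|\le4/(2^sm)$. Theorem~\ref{thm:EJ} divides $R$ into two sets, each of which satisfies the same inequality with $s+1$ and $\rho+26\sqrt{2^s/m}$ in place of $s$ and $\rho$. Starting from all edges and $s=\rho=0$, we reach $p$ sets $R$ with
\[\Big\|p\sum_{e\in R}X_e-\Pi\Big\|\le\frac{26}{\sqrt2-1}\sqrt{p/m}\le\eps.\]
Since $v_e^{\mathsf T}\nabla f=(\nabla f)_e$, evaluating the quadratic form at $\nabla f$ shows that these sets form an $\eps$-splitting.
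\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
We may assume that $n$ is large in terms of $\eps$. Indeed, for bounded $n$ we get degree $O(\eps^{-2})$ from Lemma~\ref{lem:small}, or from the splitting with one part if $n<(63/\eps)^2$.

Put $\theta=\eps/900$ and let $t$ be the least odd integer with $t\ge1/\theta$. A sequence in $\F_2^s$ has \emph{bias} at most $\beta$ if every nontrivial character has average at most $\beta$ in absolute value on it. By Naor--Naor~\cite{NN}, there is $C_\theta$ such that a sequence in $\F_2^s$ of length at most $C_\theta s$ and bias at most $\theta^4$ can be constructed in time polynomial in $s$. Let
\[K_0=\big\lceil\theta^{-8}+2C_\theta\theta^{-4}\log_2n\big\rceil.\]
Let $q$ be the largest power of two with $tK_0q\le n$, and put $K=\lfloor n/(tq)\rfloor$. Then $K_0\le K<2K_0\le q$. Choose $\Lambda\subseteq\F_q$ of size $K$. Repeating the Naor--Naor sequence for $G$ cyclically gives a sequence $(w_b)_{b\in\Lambda}$ of bias at most $2\theta^4$.

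Take $d=1$, $\omega_1=0$ and $\varphi(b,1,u)=w_b$. Then $\tau_{b,1,z}$ is translation by $w_b$, so these data form a $2\theta^4$-gadget. As before, $\lambda+K^{-1/2}\le3\theta^4$. By Proposition~\ref{prop:split}, the graphs $H_c$ form an $(\eps/3)$-splitting.

For this gadget $M_{b,1,z}$ consists of all edges in direction $(b,1,z)$. Thus the directions in $B_j\cup B_j^*$ which $H_c$ uses at $x$ form a set of size $K$ or $K+1$ depending only on $h_j(x)$. Moving in these directions does not change $h_j(x)$. It follows that $H_c$ is an edge-disjoint union of subcubes of dimension $K$ or $K+1$.

Let $p$ be the largest power of two with $63\sqrt{p/K}\le\eps/3$. It exists because $K\ge\theta^{-8}$. Use Lemma~\ref{lem:small} to find $(\eps/3)$-splittings of $Q_K$ and $Q_{K+1}$ into $p$ parts. Copy them to all the subcubes, listing the free coordinates of each in increasing order, and let $H_{c,i}$ be the union of the $i$th parts inside $H_c$. Summing over the subcubes gives
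\[(1-\eps/3)L_{H_c}\preceq pL_{H_{c,i}}\preceq(1+\eps/3)L_{H_c}.\]
So the graphs $H_{c,i}$ form an $\eps$-splitting of $Q_n$. The number of parts is $pq=\Omega(\eps^2Kq)=\Omega(\eps^3n)$, and hence all degrees are $O(\eps^{-3})$. Lemma~\ref{lem:small} takes time $2^{O(K)}=n^{O_\eps(1)}$, and all other steps take polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Properly color the edges of each factor greedily with at most $2\Delta$ colors. Each edge of the product inherits a color. Fix a color and a vertex $x$, and let $m$ be the number of indices $i$ for which $x_i$ meets an edge of this color in $\Gamma_i$. The component of $x$ in this color is a product of $m$ edges, that is, a copy of $Q_m$. Orderings of the vertices of the factors identify it with $Q_m$ canonically. Replace each such component with $m\ge1$ by the first part of the splitting in Theorem~\ref{thm:cubic}, weighted by the number of parts. Summing the inequalities over all colors and components proves the corollary.
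\end{proof}

\section{Concluding remarks and open questions}\label{sec:concl}

As for the complete graph~\cite{BSS}, the degree of a sparsifier of $Q_n$ must grow at least quadratically in $1/\eps$ when $n$ is large.

\begin{proposition}\label{prop:lower}
Every vertex of an $\eps$-sparsifier $H$ of $Q_n$ has at least $\min\{n/4,\,1/(64\eps^2)\}$ neighbors.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_D$ be the weights of the edges at a vertex, and assume that $D\le n/4$. The diagonal entry at this vertex gives $\sum_iw_i\ge(1-\eps)n$, so $\sum_i(w_i-1)\ge n/4$. The corresponding column of $L_H-L$ has Euclidean length at most $\|L_H-L\|\le2\eps n$, so $\sum_i(w_i-1)^2\le4\eps^2n^2$. By Cauchy--Schwarz, $(n/4)^2\le4\eps^2n^2D$.
\end{proof}

Our method does not reach this bound. In Section~\ref{sec:cubic}, about a $1/t$ fraction of the edges of $H_c$ at a vertex stay inside one small subcube. This forces $t=\Omega(1/\eps)$, and each of the $t$ subcubes through a vertex then costs degree $\Theta(\eps^{-2})$.

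\begin{question}
Does $Q_n$ have strongly explicit $\eps$-sparsifiers of degree $O(\eps^{-2})$?
\end{question}

The proof of Corollary~\ref{cor:products} applies to any graph whose edges can be explicitly divided into cubes, with boundedly many cubes through each vertex. One example is the Cayley graph of the symmetric group generated by the transpositions $(i,i+1)$, where odd and even $i$ are treated separately. For a general Cayley graph of $\F_2^n$ we know of no such division.

\begin{question}
Does every Cayley graph of $\F_2^n$ have an $\eps$-sparsifier of degree $O_\eps(1)$ whose edges at a given vertex can be computed deterministically in time polynomial in $n$ and the number of generators?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHK} N.~Arizumi, P.~Hamburger, and A.~Kostochka. On $k$-detour subgraphs of hypercubes. \emph{Journal of Graph Theory}, 57(1):55--64, 2008.

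\bibitem{AKKSTV} S.~Arora, S.~Khot, A.~Kolla, D.~Steurer, M.~Tulsiani, and N.~Vishnoi. Unique games on expanding constraint graphs are easy. In \emph{Proceedings of STOC}, 2008.

\bibitem{BKMT} A.~Basu, P.~K. Kothari, R.~Meka, and S.~Tudose. Optimal sparsifiers for abelian Cayley graphs. arXiv:2607.08261, 2026.

\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Journal on Computing}, 41(6):1704--1721, 2012.

\bibitem{EJ} E.~Ezeunala and H.~Jiang. Kadison--Singer in deterministic polynomial time. arXiv:2609.17266, 2026.

\bibitem{GG} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{Journal of Computer and System Sciences}, 22(3):407--420, 1981.

\bibitem{HO} N.~J.~A. Harvey and N.~Olver. Pipage rounding, pessimistic estimators and matrix concentration. In \emph{Proceedings of SODA}, 2014.

\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the American Mathematical Society}, 43(4):439--561, 2006.

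\bibitem{HLMPZ} J.-T. Hsieh, D.~Z. Lee, S.~Mohanty, A.~Putterman, and R.~Y. Zhang. Sparsifying Cayley graphs on every group. arXiv:2508.08078, 2025.

\bibitem{JSS} A.~Jadbabaie, A.~Saberi, and S.~Sra. Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time. arXiv:2609.23855, 2026.

\bibitem{Kat} T.~Kathuria. A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer conjecture. arXiv:2609.18913, 2026.

\bibitem{KPS} S.~Khanna, A.~Putterman, and M.~Sudan. Code sparsification and its applications. In \emph{Proceedings of SODA}, 2024.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Annals of Mathematics}, 182(1):327--350, 2015.

\bibitem{Mar} G.~A. Margulis. Explicit constructions of expanders. \emph{Problemy Peredachi Informatsii}, 9(4):71--80, 1973.

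\bibitem{NN} J.~Naor and M.~Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM Journal on Computing}, 22(4):838--856, 1993.

\bibitem{NSSW} R.~Nenadov, M.~Sawhney, B.~Sudakov, and A.~Z. Wagner. Bounded degree spanners of the hypercube. \emph{Electronic Journal of Combinatorics}, 27(3):P3.3, 2020.

\bibitem{ST} D.~A. Spielman and S.-H. Teng. Spectral sparsification of graphs. \emph{SIAM Journal on Computing}, 40(4):981--1025, 2011.

\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\end{thebibliography}

\end{document}
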